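\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newcommand{\D}{\Delta}
\newcommand{\df}{\operatorname{def}}

\title{Critical graphs with $\Delta-\delta\ge (n-3)/2$ are overfull}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a $\D$-critical graph of order $n$ and minimum degree $\delta$.
Cao, Chen, Jing and Shan proved that $G$ is overfull if $\D\ge(3n+7\delta-17)/4$.
Chen and Cao improved this to $\D\ge(2n+5\delta-12)/3$.
We prove that $\D\ge(n+2\delta-3)/2$ suffices, for every $n$.
We also give a criterion that does not involve $n$: $G$ is overfull if every three vertices of degree at least $\D-\delta$ have at least $3\delta-3$ common neighbours.
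This criterion applies to graphs with $\D=O(n^{2/3})$, far below the range in which the Overfull Conjecture was recently proved for large graphs.
Finally, we prove the Hilton--Zhao vertex-splitting conjecture for regular graphs of every order $m$ and degree at least $m/2$.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and a \emph{$k$-colouring} is a proper edge colouring from a palette of $k$ colours.
Let $G$ have order $n$, maximum degree $\D$ and minimum degree $\delta$.
It is \emph{$\D$-critical} if it has no $\D$-colouring but every proper subgraph has one.
It is \emph{overfull} if $|E(G)|>\D\lfloor n/2\rfloor$.
The Overfull Conjecture of Chetwynd and Hilton~\cite{CH86} is equivalent to the statement that every $\D$-critical graph with $\D>n/3$ is overfull.

\subsection*{Previous results}

We begin with results valid for \emph{every} order.
Chetwynd and Hilton~\cite{CH89} settled the case $\D\ge n-3$.
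Cao, Chen and Shan~\cite{CCS} settled the case $\delta=2$, $\D\ge 3n/4$.
Cao, Chen, Jing and Shan~\cite{CCJS} proved that a $\D$-critical graph is overfull if
\begin{equation}\label{eq:old1}
\D\ge \tfrac34 n+\tfrac74\delta-\tfrac{17}4 .
\end{equation}
To our knowledge, the best previous bound of this kind is
\begin{equation}\label{eq:old2}
\D\ge \tfrac23 n+\tfrac53\delta-4 ,
\end{equation}
due to Chen and Cao~\cite{CC}; see also~\cite{imp}.

For \emph{sufficiently large} order, no condition on $\delta$ is needed.
Following work of Shan~\cite{Shan} and of Chen, McDonald and Shan~\cite{CMS}, Chen, Folz and Shan~\cite{CFS} proved that there is an $n_0$ such that every $\D$-critical graph with $n\ge n_0$ and $\D\ge 2\lfloor (n-1)/8\rfloor$ is overfull.
Their degree bound, which is about $n/4$, is sharp.

\subsection*{New results}

\begin{theorem}\label{thm:main}
Let $G$ be a $\D$-critical graph of order $n$ and minimum degree $\delta$. If
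\[
\D\ge \tfrac12 n+\delta-\tfrac32 ,
\]
then $G$ is overfull.
\end{theorem}

This lowers both coefficients in \eqref{eq:old1} and \eqref{eq:old2}.
The right-hand sides of those bounds exceed ours by $(n+3\delta-11)/4$ and $(n+4\delta-15)/6$, respectively.
Since $\delta\ge2$, Theorem~\ref{thm:main} contains both results for $n\ge7$.
It allows $\delta$ to be as large as about $n/2$, where the earlier bounds allow about $n/7$ and $n/5$.

\begin{theorem}\label{thm:codeg}
Let $G$ be a $\D$-critical graph of minimum degree $\delta$.
If every three vertices of degree at least $\D-\delta$ have at least $3\delta-3$ common neighbours, then $G$ is overfull.
\end{theorem}

To \emph{split} a vertex $v$ is to replace it by two adjacent vertices and to divide the edges at $v$ between them, each receiving at least one.
Hilton and Zhao~\cite{HZ} conjectured that splitting a vertex of a connected $\D$-regular $\D$-colourable graph of order $m<3\D$ gives a $\D$-critical graph (one cubic exception must be excluded).
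For every order, this was known when $\D\ge 2(m-1)/3$~\cite{CC,QF}.
For large order it is proved in~\cite{CFS}, down to $\D\approx m/4$.

\begin{theorem}\label{thm:split}
Let $G_0$ be a $\D$-regular $\D$-colourable graph of order $m$.
Suppose that $\D\ge m/2$, or that every three vertices of $G_0$ have a common neighbour.
Then every graph obtained from $G_0$ by splitting a vertex is $\D$-critical.
\end{theorem}

For $n\ge n_0$, Theorem~\ref{thm:main} also follows from~\cite{CFS}, as does the case $\D\ge m/2$ of Theorem~\ref{thm:split} for large $m$.
What is new in these two statements is that they hold for every order.
We do not reach the conjectured bound $n/3$ for every order.
Theorem~\ref{thm:codeg} and the second case of Theorem~\ref{thm:split} go beyond~\cite{CFS} at arbitrarily large orders, since their hypotheses can hold with $\D=O(n^{2/3})$; see Section~\ref{sec:split}.

\subsection*{Method}

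We delete $\delta-2$ colour classes, so that a vertex of minimum degree becomes a vertex of degree two.
Sections~\ref{sec:locks}--\ref{sec:structure} analyse this situation.
Apart from one boundary case, the coefficient $1/2$ comes from four vertices of almost full degree, no three of which have a common neighbour.
Section~\ref{sec:main} restores the deleted colour classes with no further loss.

We use Vizing's theorem and the following consequence of Vizing's adjacency lemma (see~\cite{SSTF}).
\begin{quote}
\textbf{(VAL)} Every vertex of a $k$-critical graph has at least two neighbours of degree $k$.
\end{quote}
The proofs of Theorems~\ref{thm:main} and~\ref{thm:codeg} are otherwise self-contained.

\section{Locks}\label{sec:locks}

In a colouring, a vertex \emph{sees} the colours on its edges and \emph{misses} the other colours of the palette.
An \emph{$(i,j)$-chain} is a component of the spanning subgraph formed by the edges coloured $i$ or $j$.
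Two vertices are \emph{$(i,j)$-linked} if they lie in the same chain.
If $v$ misses exactly one of $i,j$, then its chain is a path with $v$ as an end.
The \emph{$(i,j)$-swap at $v$} exchanges $i$ and $j$ on this path.
It changes the missing colours only at the two ends.
Since a path has only two ends, we have the following.
\begin{quote}
\textbf{(T)} If three vertices each miss exactly one of $i,j$, then one of them is $(i,j)$-linked to neither of the other two.
\end{quote}

Let $k\ge2$.
A \emph{$k$-lock} is a triple $(H,b,c)$, where $H$ is a $k$-colourable graph and $b,c$ are distinct vertices, such that in every $k$-colouring of $H$ the vertices $b$ and $c$ each miss exactly one colour, and it is the same colour.
Write $H^+$ for the graph obtained from $H$ by adding a new vertex $a$ adjacent to $b$ and $c$.
If $H$ is $k$-colourable and $d_H(b),d_H(c)<k$, then $(H,b,c)$ is a $k$-lock exactly when $H^+$ is not $k$-colourable.
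In a $k$-lock, put $\df(v)=k-d_H(v)$, and call $v$ \emph{deficient} if $\df(v)\ge1$.

In Sections~\ref{sec:locks}--\ref{sec:structure}, $(H,b,c)$ is a $k$-lock.
All statements also hold with $b$ and $c$ exchanged.
Given a colouring, we always name the colour missed by $b$ and $c$ colour~$1$.
A \emph{recolouring} is another $k$-colouring that has the same colours on all edges at $b$ and $c$.
We use three basic facts.

\begin{itemize}
\item[(L1)] \emph{For each $j\ne1$, the $(1,j)$-chain starting at $b$ ends at $c$.}
Otherwise a swap at $b$ would make $b$ and $c$ miss different colours.
Consequently, every $(1,j)$-swap at a vertex outside $\{b,c\}$ is a recolouring.

\item[(L2)] \emph{If $Q$ is a set of at least two colours with $1\in Q$, then the spanning subgraph $H_Q$ formed by the edges with colours in $Q$ gives a $|Q|$-lock $(H_Q,b,c)$.}
Indeed, every colouring of $H_Q$ from $Q$ extends to $H$ by the remaining colour classes.
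To \emph{freeze} a colour $\gamma\ne1$ means to keep its class fixed and work in the lock formed by the other colours.

\item[(L3)] \emph{For every permutation $\pi$ of the palette, there is a recolouring that replaces the set $M$ of missing colours at each vertex outside $\{b,c\}$ by $\pi(M)$.}
For $\pi=(1\,j)$, exchange $1$ and $j$ on all $(1,j)$-chains except the one from $b$ to $c$.
These transpositions generate all permutations.
\end{itemize}

The next lemma is a form of the adjacency lemmas of Vizing and Zhang~\cite{Zhang}.

\begin{lemma}\label{lem:near}
Let $x\notin\{b,c\}$.
\begin{itemize}
\item[(a)] If $\df(x)\ge1$, then $x$ is not adjacent to $b$.
\item[(b)] If $\df(x)\ge2$, then $x$ and $b$ have no common neighbour.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that $bx$ is an edge, of colour $2$.
By (L3) we may assume that $x$ misses $1$.
Then the $(1,2)$-chain from $b$ ends at $x$, contrary to (L1).

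(b) Suppose that $u$ is a common neighbour and $bu$ has colour $2$.
By (L3) we may assume that $x$ misses $1$ and $2$.
Let $\sigma$ be the colour of $ux$.
After the $(1,\sigma)$-swap at $x$, the $(1,2)$-chain from $b$ is the path $bux$, contrary to (L1).
\end{proof}

\section{Recolouring at a claw}

In the next two proofs we delete three edges at a vertex $u$, perform swaps in the remaining graph, and then colour the three edges again.
A \emph{state} lists the sets of colours missed, in the remaining graph, by the vertices involved.
We write $B$ for the set missed by $b$, and similarly for the other vertices.
We abbreviate $\{1,2\}$ to $12$, and so on.

\begin{lemma}\label{lem:bcx}
If $x\notin\{b,c\}$ is deficient, then $b,c,x$ have no common neighbour.
\end{lemma}

\begin{proof}
Suppose that $u$ is a common neighbour.
By Lemma~\ref{lem:near}, $\df(u)=0$ and $\df(x)=1$.
Let $ub$ and $uc$ have colours $2$ and $3$.
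By (L3), make $x$ miss $1$.
Then $ux$ has a fourth colour, say $4$.
Perform the $(1,2)$-swap at $x$ and delete $ub,uc,ux$.
The state is
\[
(B,C,X,U)=(12,\,13,\,24,\,234).
\]
Say that a triple of colours \emph{wins} if assigning it to $(ub,uc,ux)$ gives a colouring of $H$ in which $b$ and $c$ miss different colours.
A winning triple contradicts the definition of a lock.

In any colouring with the displayed state, $b$ and $u$ are $(1,4)$-linked.
Otherwise the $(1,4)$-swap at $b$ gives $B=24$, $C\in\{13,34\}$, $X\in\{24,12\}$ and $U=234$, and $(4,3,2)$ wins.
Exchanging $b$ with $c$ and $2$ with $3$ in this argument gives:
\begin{equation}\label{eq:sym}
\text{in any colouring with state $(12,13,34,234)$, the vertices $c$ and $u$ are $(1,4)$-linked.}
\end{equation}

By (T), one of $b,c,x$ is $(2,3)$-linked to neither of the other two.
Perform the $(2,3)$-swap at that vertex.
This changes no $(1,4)$-chain.
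So $b$ and $u$ are still the two ends of one $(1,4)$-chain, and $c$ is an end of a different one.
There are three cases.

\emph{The swap was at $x$.}
The state is $(12,13,34,234)$, contrary to \eqref{eq:sym}.

\emph{The swap was at $b$.}
The state is $(13,13,24,234)$.
The $(1,4)$-swap at $c$ gives $B=13$, $C=34$, $X\in\{24,12\}$ and $U=234$.
Now $(3,4,2)$ wins.

\emph{The swap was at $c$.}
The state is $(12,12,24,234)$.
By (T), one of $b,c,u$ is $(1,3)$-linked to neither of the other two.
Perform the $(1,3)$-swap there, which changes only that entry of the state.
If $B$ becomes $23$, then $(3,2,4)$ wins.
If $C$ becomes $23$, then $(2,3,4)$ wins.
If $U$ becomes $124$, then $(1,2,4)$ wins.
\end{proof}

The next lemma concerns an arbitrary graph.

\begin{lemma}\label{lem:two}
Let $u,b,c,x,y$ be distinct vertices of a graph $J$.
Suppose that $J$ has a $4$-colouring in which $ub,ux,uy$ are edges of colours $2,3,1$, respectively, both $b$ and $c$ miss $1$, $x$ misses $2$, and $y$ misses $4$.
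Then $J$ has a $4$-colouring in which one can choose distinct missing colours at $b$ and $c$, and also distinct missing colours at $x$ and $y$.
\end{lemma}

\begin{proof}
By attaching coloured pendant edges, we may assume that $u$ misses no colour and that $b,c,x,y$ miss only the stated colours.
Delete $ub,ux,uy$.
The state is
\[
(B,X,Y,U,C)=(12,\,23,\,14,\,123,\,1).
\]
Now say that a triple \emph{wins} if assigning it to $(ub,ux,uy)$ gives a colouring as required.

Suppose that $b$ and $y$ are not $(1,3)$-linked.
The $(1,3)$-swap at $b$ gives $B=23$, $X\in\{23,12\}$, $Y=14$, $U=123$ and $C\in\{1,3\}$, and $(3,2,1)$ wins.
So assume that they are linked, and perform the $(1,3)$-swap at $c$.
This gives $C=3$ and leaves $B,Y,U$ unchanged.
If $X$ is also unchanged, then $(2,3,1)$ wins.
Otherwise the state is
\[
(12,\,12,\,14,\,123,\,3).
\]

Suppose that $y$ and $u$ are not $(3,4)$-linked.
The $(3,4)$-swap at $y$ gives $Y=13$ and $C\in\{3,4\}$, with $B,X,U$ unchanged, and $(2,1,3)$ wins.
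So assume that they are linked.
Then the $(3,4)$-swap at $c$ gives the state
\[
(12,\,12,\,14,\,123,\,4).
\]

By (T), one of $b,x,y$ is $(1,3)$-linked to neither of the other two.
Perform the $(1,3)$-swap there, which changes only that entry of the state.
If $B$ becomes $23$, then $(3,2,1)$ wins.
If $X$ becomes $23$, then $(2,3,1)$ wins.
If $Y$ becomes $34$, then $(2,1,3)$ wins.
\end{proof}

We return to the lock $(H,b,c)$.
When $H^+$ is critical, the next lemma is a special case of the short broom theorem of Chen and Cao~\cite{CC}.

\begin{lemma}\label{lem:bxy}
If $x,y\notin\{b,c\}$ are distinct deficient vertices, then $b,x,y$ have no common neighbour.
\end{lemma}

\begin{proof}
Suppose that $u$ is a common neighbour.
By Lemma~\ref{lem:near}, $u\ne c$ and $\df(x)=\df(y)=1$.
If $x$ and $y$ miss the same colour in every $k$-colouring, then $(H,x,y)$ is a $k$-lock.
Since $b$ is deficient, this contradicts Lemma~\ref{lem:bcx} for that lock.

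So take a colouring in which $x$ and $y$ miss different colours, and let $ub$ have colour $2$.
By (L3) we may assume that $x$ misses $2$ and $y$ misses $1$.
The edge $ux$ does not have colour $1$, since otherwise the $(1,2)$-chain from $b$ would end at $x$.
Hence we may name the colours of $ux$ and $uy$ as $3$ and $4$.
After the $(1,4)$-swap at $y$, Lemma~\ref{lem:two} applies to $H_{\{1,2,3,4\}}$.
Its conclusion contradicts (L2).
\end{proof}

\section{Vertices of large deficiency}

We now show that the neighbours of a vertex of large deficiency behave like deficient vertices.
The swaps in part (b) below resemble those used for Kierstead paths in~\cite[Section~4]{CCJS}.

\begin{lemma}\label{lem:move}
Let $st$ be an edge with $\df(t)\ge2$, and fix a colouring of $H$.
\begin{itemize}
\item[(a)] For every $j\ne1$, there is a recolouring in which $st$ has colour $j$ and $t$ misses $1$.
\item[(b)] If $u$ is a common neighbour of $b$ and $s$, then there is a recolouring in which $us$ has a colour other than $1$ that is missed by $t$.
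\end{itemize}
\end{lemma}

\begin{proof}
Since $\df(t)\ge2$, we have $t\notin\{b,c\}$.
So all swaps below are recolourings, by (L1).

(a) By (L3), make $t$ miss $1$ and $j$.
Let $\tau$ be the colour of $st$.
Perform the $(1,\tau)$-swap and then the $(1,j)$-swap at $t$.

(b) By Lemma~\ref{lem:near}, the vertices $b,c,u,s,t$ are distinct.
Let $bu$ have colour $2$.
By (L3), make $t$ miss $1$ and $2$.
Let $\sigma$ be the colour of $us$.

Suppose that $\sigma\ne1$.
If $t$ misses $\sigma$, we are done.
Otherwise perform the $(1,\sigma)$-swap at $t$, so that $t$ misses $\sigma$ and $2$.
If $us$ still has colour $\sigma$, we are done.
If not, then $us$ has colour $1$ and lies on the $(1,2)$-chain from $b$ to $c$.
The $(1,2)$-swap at $t$ therefore leaves $us$ unchanged and makes $t$ miss $1$.

Thus we may assume that $us$ has colour $1$ and $t$ misses $1$.
Let $\tau$ be the colour of $st$.
After the $(1,\tau)$-swap at $t$, the edge $us$ has colour $\tau$ and $t$ misses $\tau$.
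\end{proof}

\begin{lemma}\label{lem:bcs}
If $\df(t)\ge3$ and $s$ is a neighbour of $t$, then $b,c,s$ have no common neighbour.
\end{lemma}

\begin{proof}
Suppose that $u$ is a common neighbour.
By Lemma~\ref{lem:near}, the vertices $b,c,u,s,t$ are distinct.
Let $ub$ and $uc$ have colours $2$ and $3$.
By Lemma~\ref{lem:move}(b), we may assume that $us$ has a colour, say $4$, that is missed by $t$.
Freeze $4$.
The deficiency of $t$ is still at least $2$, so Lemma~\ref{lem:move}(a) lets us give $st$ colour $3$.
Freeze $3$ as well.
This does not lower the deficiency of $t$, so by (L3) we can make $t$ miss $1$ and $2$.

Let $Q=\{1,2,3,4\}$.
In the $4$-lock $(H_Q,b,c)$, the only edge at $t$ is $st$.
Every $4$-colouring of $H_Q-t$ extends to this edge, so $(H_Q-t,b,c)$ is also a $4$-lock.
In it, $s$ is deficient and $u$ is adjacent to $b,c,s$.
This contradicts Lemma~\ref{lem:bcx}.
\end{proof}

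\begin{lemma}\label{lem:bss}
If $\df(t)\ge4$ and $x,y$ are distinct neighbours of $t$, then $b,x,y$ have no common neighbour.
\end{lemma}

\begin{proof}
Suppose that $u$ is a common neighbour.
By Lemma~\ref{lem:near}, the vertices $b,c,u,x,y,t$ are distinct.
Let $ub$ have colour $2$.
By Lemma~\ref{lem:move}(b), we may assume that $ux$ has a colour, say $3$, that is missed by $t$.
Freeze $3$.
The edges $ub,uy,xt,yt$ remain, and $t$ has deficiency at least $3$.
By Lemma~\ref{lem:move}(b) again, we may assume that $uy$ has a colour, say $4$, that is missed by $t$.
Freeze $4$.

The edges $xt,yt$ remain, and $t$ has deficiency at least $2$.
By Lemma~\ref{lem:move}(a), we may assume that $xt$ has colour $2$ and $t$ misses $1$.
Let $\tau$ be the colour of $yt$, so that $\tau\notin\{1,2,3,4\}$.
Back in $H$, perform the $(1,\tau)$-swap and then the $(1,4)$-swap at $t$.
The edges $ub,ux,uy,xt,yt$ now have colours $2,3,1,2,4$, respectively, and $t$ misses $1$ and $3$.

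Let $Q=\{1,2,3,4\}$.
The only edges of $H_Q$ at $t$ are $xt$ and $yt$.
Apply Lemma~\ref{lem:two} to $H_Q-t$, and colour $xt$ and $yt$ with the distinct colours missing at $x$ and $y$.
This gives a $4$-colouring of $H_Q$ in which $b$ and $c$ miss different colours, contrary to (L2).
\end{proof}

\section{The structure of a lock}\label{sec:structure}

\begin{proposition}\label{prop}
Let $(H,b,c)$ be a $k$-lock.
Suppose that the component of $H^+$ containing $a$ has a vertex other than $a$ whose degree in $H^+$ is less than $k$.
Then:
\begin{itemize}
\item[(i)] $|V(H^+)|\ge 2k$;
\item[(ii)] $H^+$ has a subgraph $F$ with a vertex $v\notin\{a,b,c\}$ such that $d_F(b)=d_F(c)=k$, $d_F(v)\ge k-2$, and $b,c,v$ have no common neighbour in $F$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $F$ be a minimal subgraph of $H^+$ that is not $k$-colourable, and put $m=|V(F)|$.
By Vizing's theorem, $F$ has maximum degree $k$, so it is $k$-critical.
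Both $H^+-ab$ and $H^+-ac$ are $k$-colourable, so $F$ contains $ab$ and $ac$.
Hence $(F-a,b,c)$ is a $k$-lock, and $d_F(b)=d_F(c)=k$.
We apply the preceding lemmas to this lock.
All degrees and neighbourhoods below are taken in $F$.

If every vertex of $F$ other than $a$ had degree $k$, then $F$ would be the whole component of $H^+$ containing $a$, contrary to the hypothesis.
Choose $t\in V(F)\setminus\{a,b,c\}$ with $r=k-d_F(t)$ as large as possible.
Then $r\ge1$.
By Lemma~\ref{lem:near}(a), no neighbour of $t$ lies in $\{a,b,c\}$.

We first prove (ii).
If $r\le2$, take $v=t$ and use Lemma~\ref{lem:bcx}.
If $r\ge3$, let $v$ be a neighbour of $t$ of degree $k$, which exists by (VAL), and use Lemma~\ref{lem:bcs}.

For (i), we distinguish two cases.

\smallskip
\emph{Case 1: $r=1$ or $r\ge4$.}
We find distinct $x,y\notin\{a,b,c\}$, each of degree at least $k-1$, such that no vertex of $F$ has three neighbours in $S=\{b,c,x,y\}$.

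Suppose that $r=1$.
In a $k$-colouring of $F-a$, the number of vertices missing any given colour has the parity of $m-1$.
If $b,c,t$ were the only deficient vertices, then the colour missed by $t$ would be missed an odd number of times, and every other colour an even number of times.
So there is a further deficient vertex $y$, and it has degree $k-1$.
Put $x=t$ and apply Lemmas~\ref{lem:bcx} and~\ref{lem:bxy}.

If $r\ge4$, use (VAL) to choose two neighbours $x,y$ of $t$ of degree $k$, and apply Lemmas~\ref{lem:bcs} and~\ref{lem:bss}.

In both situations, Lemma~\ref{lem:near} shows that $b$ is adjacent to neither $x$ nor $y$.
Thus $b$ has at most one neighbour in $S$, and
\[
4k-2\le\sum_{s\in S}d_F(s)=\sum_{w\in V(F)}|N(w)\cap S|\le 2m-1 .
\]
Hence $m\ge2k$.

\smallskip
\emph{Case 2: $r\in\{2,3\}$.}
By Lemma~\ref{lem:near}, the closed neighbourhood $N[t]$ is disjoint from $N[b]\cup N[c]$.
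We have $|N[t]|=k-r+1$ and $|N[b]|=|N[c]|=k+1$.
Suppose that $m\le 2k-1$.
Then necessarily $r=3$, $N[b]=N[c]$ and $V(F)=N[b]\cup N[t]$.
Let $s$ be a neighbour of $t$ of degree $k$.
Since $|N[t]|=k-2$, the vertex $s$ has a neighbour $u\in N[b]=N[c]$.
Since $s\notin N[b]\cup N[c]$, we have $u\notin\{a,b,c\}$.
So $u$ is a common neighbour of $b,c,s$ in $F-a$, contrary to Lemma~\ref{lem:bcs}.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:codeg}}\label{sec:main}

Let $G$ satisfy the hypothesis of either theorem, and put
\[
k=\D-\delta+2 .
\]
The hypothesis of Theorem~\ref{thm:main} says that $n\le 2k-1$.
By (VAL), $\delta\ge2$.
If $k=2$, then the hypothesis of Theorem~\ref{thm:main} forces $G=K_3$, which is overfull.
The hypothesis of Theorem~\ref{thm:codeg} cannot hold when $k=2$, because then $3\delta-3>\D$.
So assume that $k\ge3$.

Choose a vertex $a$ of degree $\delta$, a neighbour $b$ of $a$, and a $\D$-colouring $\varphi$ of $G-ab$.
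Let $A$ be the set of colours missed by $a$, so that $|A|=k-1$.
Let $\beta$ be a colour missed by $b$.
Since $G$ is not $\D$-colourable, $\beta$ appears on an edge $ac$ with $c\ne b$.
Put $Q=A\cup\{\beta\}$, and fix $\alpha\in A$.

Call a $\D$-colouring $\psi$ of $G-ab$ \emph{admissible} if it agrees with $\varphi$ on the edges at $a$ and $b$ misses $\beta$.
For admissible $\psi$, let $\Gamma_\psi$ be the spanning subgraph of $G$ consisting of $ab$ and all edges with colours in $Q$.
It has maximum degree at most $k$, and the neighbours of $a$ in it are $b$ and $c$.
It is not $k$-colourable, since otherwise the other $\D-k$ colour classes would complete a $\D$-colouring of $G$.
Therefore $(\Gamma_\psi-a,b,c)$ is a $k$-lock, and $(\Gamma_\psi-a)^+=\Gamma_\psi$.
Let $X_\psi$ be the vertex set of the component of $\Gamma_\psi$ containing $a$.

\begin{claim}\label{c1}
For every admissible $\psi$, we have $X_\psi=\{a\}\cup\{v: d_{\Gamma_\psi}(v)=k\}$.
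\end{claim}

\begin{proof}
Suppose first that $n\le2k-1$.
By Proposition~\ref{prop}(i), every vertex of $X_\psi\setminus\{a\}$ has degree $k$ in $\Gamma_\psi$.
In particular, $|X_\psi|\ge k+1$.
Every other component is then too small to contain a vertex of degree $k$.

Now assume the hypothesis of Theorem~\ref{thm:codeg}, and suppose that the claim fails.
Then there are $F\subseteq\Gamma_\psi$ and $v$ with the properties in Proposition~\ref{prop}(ii).
Indeed, if a vertex of $X_\psi\setminus\{a\}$ has degree less than $k$, the proposition supplies them.
If instead some $v\notin X_\psi$ has degree $k$, take this $v$ and $F=\Gamma_\psi$.

The vertices $b,c,v$ have degree at least $k-2=\D-\delta$ in $G$.
Each of their common neighbours in $G$ is joined to one of them by an edge outside $F$.
So they have at most
\[
2(\D-k)+(\D-k+2)=3\delta-4
\]
common neighbours, a contradiction.
\end{proof}

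In particular, every vertex of $X_\psi\setminus\{a\}$ sees $\alpha$ under $\psi$.
(This includes $b$, which sees $k-1$ colours of $Q$ and misses $\beta$.)
It remains to control the colours outside $Q$.
The argument resembles the treatment of closed sets in the theory of Tashkinov trees~\cite{SSTF}.
An edge \emph{leaves} a set if it has exactly one end in that set.

\begin{claim}\label{c2}
Let $\psi$ be admissible and let $\gamma\notin Q$.
The $(\alpha,\gamma)$-chain starting at $a$ contains every $\gamma$-edge leaving $X_\psi$ and every vertex of $X_\psi$ that misses $\gamma$.
\end{claim}

\begin{proof}
Let $C$ be an $(\alpha,\gamma)$-chain not containing $a$.
Exchanging $\alpha$ and $\gamma$ on $C$ gives an admissible colouring $\psi'$.
A vertex has the same degree in $\Gamma_\psi$ and $\Gamma_{\psi'}$ unless it is an end of $C$.
So by Claim~\ref{c1}, the symmetric difference $Z$ of $X_\psi$ and $X_{\psi'}$ has at most two vertices.

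Deleting the $\alpha$-edges from $\Gamma_\psi$ and from $\Gamma_{\psi'}$ gives the same graph $\Gamma_0$.
Both $X_\psi$ and $X_{\psi'}$ are unions of components of $\Gamma_0$, and hence so is $Z$.
A vertex of $Z$ has degree $k$ in $\Gamma_\psi$ or in $\Gamma_{\psi'}$, so it has degree at least $k-1\ge2$ in $\Gamma_0$.
Since $|Z|\le2$, it follows that $Z=\emptyset$.
Thus $X_\psi=X_{\psi'}$.

Every edge of $C$ has colour $\alpha$ under $\psi$ or under $\psi'$, so no edge of $C$ leaves $X_\psi$.
A vertex of $C$ in $X_\psi$ sees $\alpha$ under $\psi'$, so it sees $\gamma$ under $\psi$.
As this holds for every chain $C$ not containing $a$, the claim follows.
\end{proof}

Put $X=X_\varphi$.

\begin{claim}\label{c3}
For each $\gamma\notin Q$, the $\gamma$-edges of $\varphi$ inside $G[X]$ cover all but at most one vertex of $X$.
\end{claim}

\begin{proof}
An uncovered vertex of $X$ either misses $\gamma$ or lies on a $\gamma$-edge leaving $X$.
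Let $P$ be the $(\alpha,\gamma)$-chain starting at $a$.
It is a path whose first edge has colour $\gamma$.
If $P$ stays inside $X$, then by Claim~\ref{c2} only its other end can be uncovered.

Otherwise let $t$ be the first vertex of $P$ outside $X$.
It is reached by a $\gamma$-edge.
By Claim~\ref{c1}, $t$ misses some colour $\alpha'\in Q$.
If $\alpha'\ne\alpha$, exchange $\alpha$ and $\alpha'$ on all edges with both ends outside $X$.
No edge with a colour in $Q$ leaves $X$, so the result is an admissible colouring $\psi$.
It has $X_\psi=X$ and the same $\gamma$-edges as $\varphi$.
Under $\psi$, the $(\alpha,\gamma)$-chain starting at $a$ is the segment of $P$ from $a$ to $t$.
This segment contains exactly one edge leaving $X$, and no vertex missing $\gamma$.
Claim~\ref{c2}, applied to $\psi$, completes the proof.
\end{proof}

The $\alpha$-edges inside $X$ form a perfect matching of $X\setminus\{a\}$, so $|X|$ is odd.
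By Claim~\ref{c1}, $\Gamma_\varphi[X]$ has $k(|X|-1)/2+1$ edges.
Adding the other $\D-k$ colours and using Claim~\ref{c3} gives
\[
|E(G[X])|\ \ge\ \D\,\frac{|X|-1}{2}+1 .
\]
So $G[X]$ is not $\D$-colourable.
Since $G$ is critical, $G=G[X]$, and $G$ is overfull.
This proves Theorems~\ref{thm:main} and~\ref{thm:codeg}.\qed

\section{Vertex splitting and sparse examples}\label{sec:split}

We need one further standard fact, on multifans and short Kierstead paths~\cite[Theorems 2.1 and 3.3]{SSTF}.
\begin{quote}
\textbf{(K)} Let $J$ have maximum degree $\D$ and no $\D$-colouring, and fix a $\D$-colouring of $J-ab$.
If $abu$ is a path and $a$ misses the colour of $bu$, then no colour is missed by two of $a,b,u$.
If moreover $abux$ is a path, $a$ or $b$ misses the colour of $ux$, and $d_J(b)<\D$, then no colour is missed by two of $a,b,u,x$.
\end{quote}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
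Let $G$ arise by splitting $v$ into $a$ and $b$, so that $d_G(a)+d_G(b)=\D+2$.
The order $m$ is even, and $G$ has $m+1$ vertices and $\D m/2+1$ edges.
So $G$ is not $\D$-colourable.
Since $G$ has no isolated vertex, it suffices to show that $G-e$ is $\D$-colourable for every edge $e$.

A $\D$-colouring of $G_0$ gives a colouring of $G-ab$ in which each colour is missed by exactly one of $a,b$.
If $e\ne ab$ is incident with $a$ or $b$, then moving the colour of $e$ to $ab$ colours $G-e$.
Now let $e=xy$ with $x,y\notin\{a,b\}$, and suppose that $J=G-xy$ is not $\D$-colourable.
By Vizing's theorem, $J$ has maximum degree $\D$.

Suppose first that $d_G(a),d_G(b)<\D$.
This case is known~\cite{Song}, and we include the short argument.
Each of $x,y$ misses a colour that is also missed by $a$ or $b$.
By the first part of (K), neither $x$ nor $y$ is adjacent to $a$ or $b$.
Either hypothesis implies that $G_0$ has diameter at most two.
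So $v$ and $x$ have a common neighbour $u$ in $G_0$, and $u\ne y$.
By symmetry, assume that $u$ is adjacent to $b$.
The path $abux$ contradicts the second part of (K).

Otherwise we may assume that $a$ has exactly two neighbours, $b$ and $c$.
Identify $b$ with $v$, and put $H=J-a=G_0-bc-xy$.
Then $(H,b,c)$ is a $\D$-lock.
In particular, $\df(c)=1$, so $c\notin\{x,y\}$.
By Lemma~\ref{lem:near}(a), the set $S=\{b,c,x,y\}$ is independent in $H$.
By Lemmas~\ref{lem:bcx} and~\ref{lem:bxy}, no vertex of $H$ has three neighbours in $S$.
Hence $4(\D-1)\le2(m-4)$, that is, $m\ge2\D+2$.
Also, a common neighbour of $b,c,x$ in $G_0$ would lie outside $S$ and so would be a common neighbour in $H$.
There is therefore none.
Thus both hypotheses of the theorem fail, a contradiction.
\end{proof}

\paragraph{Sparse examples.}
Let $q=2^r$, and let $G_0$ have vertex set $\mathbb Z_2^r\times\mathbb Z_2^r\times\mathbb Z_2^r\times\mathbb Z_2^3$.
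Join two distinct vertices if they agree in at least one of the first three coordinates.
This is a Cayley graph in which every generator is an involution, so it is regular and decomposes into perfect matchings.
It has $m=8q^3$ vertices and degree $\D<24q^2=6m^{2/3}$.
Any three vertices $x,y,z$ have at least five common neighbours among the eight vertices $(x_1,y_2,z_3,w)$, $w\in\mathbb Z_2^3$.

By Theorem~\ref{thm:split}, every splitting of a vertex of $G_0$ is $\D$-critical.
In particular, subdividing one edge gives a $\D$-critical graph with $\delta=2$.
In this graph, any three vertices of degree at least $\D-2$ still have at least three common neighbours.
So the class of critical graphs covered by Theorem~\ref{thm:codeg} contains graphs of arbitrarily large order $n$ with $\D<6n^{2/3}$.

\end{document}
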